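\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\qedsymbol}{$\blacksquare$}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Pos}{\operatorname{Pos}}
\newcommand{\rmax}{\operatorname{\widetilde{max}}}

\begin{document}

\begin{center}
{\LARGE\bf Non-orientable Lagrangian surfaces\\[2mm] in K3 surfaces and tori}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $(X,\omega)$ be a symplectic 4-manifold and $\beta\in H_2(X,\Z/2)$.
Evans asked for the least $k$ such that $\beta$ is represented by an embedded
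Lagrangian connected sum of $k$ projective planes. We solve this problem for
every K\"ahler form on a K3 surface and every $\beta$. The answer does not depend
on the form: it is $6$ for $\beta=0$, and otherwise $2$ or $4$, according to the
Pontryagin square of $\beta$. For two-dimensional complex tori the answer is $6$
or $8$, with the possible exception of two explicit pairs $(\omega,\beta)$.
Rational K\"ahler classes are treated by geometric constructions, and irrational
ones by Ratner's theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The minimal genus problem}

An oriented Lagrangian surface has zero symplectic area, so for a general
symplectic form its real homology class vanishes. Non-orientable surfaces are not
subject to this restriction. In fact, every mod 2 homology class of a symplectic
4-manifold contains an embedded non-orientable Lagrangian surface \cite{DHL}.

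\begin{definition}
Let $N_k$ be the connected sum of $k\geq1$ copies of $\R P^2$, so that
$\chi(N_k)=2-k$. For $\beta\in H_2(X,\Z/2)$, the {\bf minimal non-orientable genus}
$\eta(X,\omega,\beta)$ is the least $k$ for which $N_k$ has a Lagrangian embedding
in $(X,\omega)$ with class $\beta$.
\end{definition}

The problem of computing $\eta$ was posed by Evans \cite{E}. The basic constraint
is Audin's congruence (\cite{A}; see also \cite{DHL}): an embedded Lagrangian
surface $L$ satisfies
\begin{equation}\label{audin}
P([L])\equiv\chi(L)\pmod 4,
\end{equation}
where $P$ is the Pontryagin square. If $\beta$ is the reduction of an integral
class $B$, then $P(\beta)=B^2\bmod 4$.

For $\R^4$ one has $\eta=6$. Givental \cite{G} embedded $N_6$, and Shevchishin
\cite{Sh} and Nemirovski \cite{N} excluded the Klein bottle $N_2$. Dai, Ho and Li
\cite{DHL} studied rational surfaces, allowing the symplectic form to be chosen
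together with the Lagrangian. When the form is fixed, the answer can depend on it.
Shevchishin and Smirnov \cite{SS} showed that the existence of a Lagrangian
$\R P^2$ in a triple blow-up of a ball is governed by triangle inequalities for the
sizes of the blow-ups. Evans \cite{E} gave upper bounds for $S^2\times S^2$ which
depend on the ratio of the areas of the factors. We know of no earlier computation
of $\eta$ for all classes of a closed manifold with $b^+>1$.

\subsection{K3 surfaces and tori}

In this paper a {\bf torus} is a compact complex torus of complex dimension 2,
unless we are speaking of real surfaces. We identify $H_2$ with $H^2$. K3 surfaces
and tori have even intersection forms, hence $P$ takes only the values $0$ and $2$.

\begin{theorem}\label{mainK3}
Let $\omega$ be any K\"ahler form on a K3 surface $X$. Then
\[
\eta(X,\omega,\beta)=
\begin{cases}
6&\text{if }\beta=0,\\
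2&\text{if }\beta\neq0\text{ and }P(\beta)=0,\\
4&\text{if }P(\beta)=2.
\end{cases}
\]
\end{theorem}

\begin{proof} See Subsection \ref{end}. \end{proof}

\begin{definition}
A K\"ahler class is {\bf rational} if it is a positive multiple of a primitive
integral class $H$, and {\bf irrational} otherwise. In the first case we write
$H^2=2d$, and denote the reduction of $H$ mod 2 by $\bar H$. A pair
$(\omega,\beta)$ on a torus is {\bf exceptional} if $[\omega]$ is rational,
$d\in\{1,2\}$ and $\beta=\bar H$.
\end{definition}

\begin{theorem}\label{mainT}
Let $\omega$ be a K\"ahler form on a torus $X$, and suppose that $(\omega,\beta)$
is not exceptional. Then
\[
\eta(X,\omega,\beta)=
\begin{cases}
6&\text{if }P(\beta)=0,\\
8&\text{if }P(\beta)=2.
\end{cases}
\]
\end{theorem}

\begin{proof} See Subsection \ref{end}. \end{proof}

\begin{remark}
Up to scaling and symplectomorphism there are two exceptional pairs. We do not
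determine $\eta$ for them. We prove only that $\eta\in\{8,12\}$ for $d=1$ and
$\eta\in\{6,10\}$ for $d=2$ (Remark \ref{exc}).
\end{remark}

\begin{remark}
By \eqref{audin} and Lemma \ref{finger}, the surfaces $N_k$ which represent $\beta$
are exactly those with $k=\eta,\eta+4,\eta+8,\dots$ The theorems therefore list all
topological types. For example, on a smooth quartic containing a line, the mod 2
class of the line is represented by a Lagrangian $N_4$, although every integral
lift of this class has non-zero area.
\end{remark}

\subsection{Rational and irrational K\"ahler classes}

The lower bounds are proved in Section \ref{obstr}. The main one is the absence of
null-homologous Lagrangian Klein bottles in K3 surfaces.

For the upper bounds, the difficult forms are the rational ones. The usual way to
produce non-orientable Lagrangians is surgery on oriented ones, and this gives only
classes with $\beta\cdot H$ even. We use two other constructions. On a K3 surface,
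we place a Klein bottle in the link of an $A_3$ singularity, far enough from the
singular point that a curve of non-zero degree fits inside the link (Section
\ref{secK3}). On a torus, we take closures of graphs of area-reversing branched
immersions (Section \ref{secT}).

A non-orientable Lagrangian surface survives small deformations of the symplectic
form, and the orbit of an irrational class under an arithmetic group is dense.
Together these facts give the irrational case (Section \ref{secR}). This use of
Ratner's theorem goes back to Verbitsky \cite{V}. Entov and Verbitsky applied it to
symplectic packings \cite{EV1} and to Lagrangian tori \cite{EV2}.

\section{Symplectic forms of K\"ahler type}

\subsection{Lattices}

Let $U$ be the hyperbolic plane. For K3 surfaces, put
$\Lambda=U^3\oplus E_8(-1)^2$ and $\Gamma=O(\Lambda)$. For tori, put
$\Lambda=\bigwedge^2\Z^4\cong U^3$, and let $\Gamma$ be the image of $SL(4,\Z)$.
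This is the intersection of $O(\Lambda)$ with the identity component of
$O(\Lambda_\R)$. In both cases $e_i,f_i$ is the standard isotropic basis of the
$i$-th copy of $U$. A {\bf root} is a lattice vector of square $-2$.

We use the following standard fact \cite[Theorem I.2.9]{BHPV}: an even lattice of
rank at most 2 has a unique primitive embedding in $\Lambda$, up to $O(\Lambda)$.

\begin{lemma}\label{orbits}
Fix $d>0$. The primitive vectors $H\in\Lambda$ with $H^2=2d$ form one
$\Gamma$-orbit. If $\beta\in\Lambda/2\Lambda$ is different from $0$ and $\bar H$,
the $\Gamma$-orbit of $(H,\beta)$ is determined by $P(\beta)$ and
$\beta\cdot H\in\Z/2$.
\end{lemma}

\begin{proof}
An isometry takes $H$ to $e_1+df_1$. If $\beta\ne0,\bar H$, its image in
$(\Lambda/\Z H)\otimes\Z/2$ is non-zero. Hence $\beta$ has a lift $B$ such that $H$
and $B$ span a primitive sublattice of rank 2, and we may choose this sublattice
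non-degenerate. An isometry takes $(H,B)$ to
\[
(e_1+df_1,\ bf_1+e_2+mf_2),\qquad b=H\cdot B,\quad 2m=B^2.
\]
The reduction of the second vector depends only on $b$ and $m$ mod 2. Finally, the
isometries of the third copy of $U$ fix these vectors and meet all four components
of $O(\Lambda_\R)$. So the isometries above can be taken in $\Gamma$.
\end{proof}

\subsection{Torelli theorem and semicontinuity}

A {\bf marking} is an isometry $\varphi:H^2(X,\Z)\to\Lambda$. For a torus we
require it to be induced by an isomorphism $H^1(X,\Z)\to\Z^4$. Let
$\Pos=\{a\in\Lambda_\R\mid a^2>0\}$.

Recall that each K\"ahler class on $X$ contains a Ricci-flat form $\omega$, which
belongs to a hyperk\"ahler triple $(\omega,\omega_2,\omega_3)$ with
$\omega_2+i\omega_3$ holomorphic. Every non-zero real linear combination of the
triple is K\"ahler for some complex structure on $X$, which is again that of a K3
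surface or a torus.

The next statement is well known; compare \cite{AV}.

\begin{proposition}\label{torelli}
Every $a\in\Pos$ has the form $\varphi[\omega]$ for a marked K\"ahler surface
$(X,\omega,\varphi)$ of the given type. The number
$\eta(a,\beta):=\eta(X,\omega,\varphi^{-1}\beta)$ depends only on $a$ and $\beta$.
Consequently $\eta(c\gamma a,\gamma\beta)=\eta(a,\beta)$ for all $\gamma\in\Gamma$
and $c>0$.
\end{proposition}

\begin{proof}
By Moser's theorem we may assume that $\omega$ is Ricci-flat. On a torus it is then
translation invariant, and the claim is clear.

For K3 surfaces we use the Torelli theorem and the surjectivity of the period map
\cite[Chapter VIII]{BHPV}. They show that marked hyperk\"ahler triples are
parametrized by the orthogonal frames $(a,b,c)$ with $a^2=b^2=c^2>0$ whose span is
not orthogonal to a root. For fixed $a$, the roots remove a locally finite union of
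submanifolds of codimension at least 2. The remaining pairs $(b,c)$ form two
connected components, exchanged by $c\mapsto-c$. Moser's theorem applies along
paths in each component. Replacing $(\omega,\omega_2,\omega_3,\varphi)$ by
$(-\omega,-\omega_2,\omega_3,-\varphi)$ exchanges the components, and changes
neither the Lagrangian surfaces nor their mod 2 classes.
\end{proof}

\begin{lemma}\label{persist}
Let $L\cong N_k$ be Lagrangian for a symplectic form $\omega$ defined near $L$. Let
$\omega_\tau$ be closed forms converging smoothly to $\omega$ as $\tau\to0$. For
small $\tau$, a small isotopy takes $L$ to an $\omega_\tau$-Lagrangian surface.
\end{lemma}

\begin{proof}
Since $H^2(L,\R)=0$, on a tubular neighbourhood of $L$ we have
$\omega_\tau-\omega=d\lambda_\tau$ with $\lambda_\tau\to0$. Moser's isotopy is
therefore defined near $L$ for small $\tau$.
\end{proof}

\begin{proposition}\label{open}
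For each $\beta$ and $k$, the set $\{a\in\Pos\mid\eta(a,\beta)\leq k\}$ is open.
\end{proposition}

\begin{proof}
Let $\omega$ be a K\"ahler form on $(X,I)$ with class $a$ in this set. A nearby
class $a'$ contains a closed form $\omega'$ close to $\omega$. This form tames $I$,
and $\eta(X,\omega',\beta)\leq k$ by Lemma \ref{persist}. Write
$a'=[\kappa]+[\operatorname{Re}\Omega]$, where $\kappa$ is a Ricci-flat K\"ahler
form and $\Omega$ is a holomorphic 2-form on $(X,I)$. The form
$\kappa+\operatorname{Re}\Omega$ is K\"ahler for a rotated complex structure, and
it also tames $I$. Two cohomologous forms taming $I$ are isotopic, so
$\eta(a',\beta)\leq k$.
\end{proof}

\section{Obstructions to Lagrangian embeddings}\label{obstr}

By \eqref{audin}, a Lagrangian $N_k$ in the class $\beta$ has $k\equiv2\pmod4$ if
$P(\beta)=0$, and $k\equiv0\pmod4$ if $P(\beta)=2$. The lower bounds in Theorems
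\ref{mainK3} and \ref{mainT} thus follow from the two results of this section.

\subsection{Tori}

\begin{proposition}\label{lowT}
A K\"ahler torus $X$ contains no Lagrangian $N_2$ or $N_4$.
\end{proposition}

\begin{proof}
We may take $\omega$ translation invariant. The fundamental group of a Klein bottle
has cyclic image in $\Z^4$. So a Lagrangian Klein bottle lifts to
$\R^4/\Z v\cong T^*S^1\times\R^2$ for some $v\neq0$. Bounded open subsets of this
manifold embed symplectically in $\R^4$, which contains no Lagrangian Klein bottle
\cite{Sh,N}.

If $L\cong N_4$, then $H^1(L,\Z)$ has rank 3, so some primitive class in
$H^1(X,\Z)$ vanishes on $L$. The alternating form
$(x,y)\mapsto\langle x\cup y,[L]\rangle$ on $H^1(X,\Z/2)$ is then degenerate. Since
$P([L])$ is twice its Pfaffian, $P([L])=0$. This contradicts \eqref{audin}.
\end{proof}

\subsection{Klein bottles in K3 surfaces}

Nemirovski \cite{N} used Luttinger surgery to prove the following statement for
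manifolds with $c_1\cdot[\omega]>0$. We adapt his method, using the theorem of
Bauer \cite{B} and Li \cite{L}: a closed symplectic 4-manifold with torsion first
Chern class has $b^+\leq3$.

\begin{theorem}\label{klein}
A Lagrangian Klein bottle $K$ in a K\"ahler K3 surface $X$ has non-zero class in
$H_2(X,\Z/2)$.
\end{theorem}

\begin{proof}
Write $K$ as the quotient of $\R\times\R/2\pi\Z$ by $(x,y)\mapsto(x+1,-y)$. Let
$N=\{|p|\leq\varepsilon\}\subset T^*K$ be a Weinstein neighbourhood, and put
$p_x+ip_y=re^{i\theta}$. The boundary $Y=\partial N$ is the mapping torus of $-1$
on the 2-torus with coordinates $(y,\theta)$. Let $\mu$ be the $\theta$-circle and
$\gamma$ the $y$-circle in a fibre, and put $M=X\setminus\operatorname{int}N$.
Suppose that $[K]=0$. Then there is $\lambda\in H^1(M,\Z/2)$ with $\lambda(\mu)=1$.

\medskip
{\bf Step 1.} Call a spin structure on $Y$ {\em periodic} along a loop in the fibre
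if the frame $(\partial_x,\partial_y,\partial_\theta)$ along this loop lifts to a
closed loop in the spin bundle. Exactly two spin structures are periodic along both
$\mu$ and $\gamma$; they differ by the class pulled back from the base circle. We
claim that their Rokhlin invariants are $\pm4\bmod16$.

Indeed, $Y$ bounds the minimal resolution of $(T^2\times D^2)/\pm1$, which has
signature $-4$. The constant holomorphic 2-form gives a spin structure on the
resolution which is periodic on the fibre. The map $x\mapsto-x$ preserves
periodicity and reverses the orientation of $Y$. As $4\not\equiv-4\pmod{16}$, it
exchanges the two periodic structures. The claim follows.

\medskip
{\bf Step 2.} We show that $\lambda(\gamma)=1$. Choose a compatible almost complex
structure on $X$ which is the standard flat one on $N$, and a unit trivialization
$\Omega$ of its canonical bundle. The resulting $SU(2)$-structure defines a spin
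structure $\mathfrak s$.

Along $\mu$, the frame $(\partial_x,\partial_y,\partial_r,\partial_\theta)$ makes
one full turn relative to the frame
$(\partial_x,\partial_y,\partial_{p_x},\partial_{p_y})$, which extends over the
normal disc. So $\mathfrak s$ is not periodic along $\mu$. Along $\gamma$, these
two frames differ by a constant matrix. The function
$\Omega(\partial_x,\partial_y)^2$ is well defined and nowhere zero on $N$, and
$\gamma$ is torsion in $H_1(N,\Z)$. Hence $\Omega(\partial_x,\partial_y)$ has
winding number zero along $\gamma$, and our loop of frames is homotopic to a loop
of $SU(2)$-frames. So $\mathfrak s$ is periodic along $\gamma$.

If $\lambda(\gamma)=0$, the spin structure $\mathfrak s+\lambda$ on $M$ is periodic
along both loops. However, $H_2(N,\Q)=0$, so $M$ has signature $-16$. This
contradicts Step 1.

\medskip
{\bf Step 3.} Translation by the differential of the multivalued function
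$p_y\theta$ gives the map
\[
\psi(x,y,p)=\Big(x-\frac{p_y^2}{r^2},\ y+\theta+\frac{p_xp_y}{r^2},\ p\Big).
\]
It is well defined because $y$ is taken mod $2\pi$, and it commutes with the deck
transformation. Thus $\psi$ is a symplectomorphism of $N\setminus K$. It takes
$\mu$ to $\mu+\gamma$ in homology. Glue $N$ to $X\setminus K$ by $\psi$, and call
the resulting closed symplectic manifold $X'$.

The manifold $X'$ has Euler characteristic $24$ and signature $-16$. Its first
Chern class vanishes on $X\setminus K$, hence is torsion, since $H_2(K,\Q)=0$. By
Step 2, $\lambda(\mu+\gamma)=0$, so $\lambda$ extends to a non-zero class in
$H^1(X',\Z/2)$. The corresponding connected double cover has torsion $c_1$, Euler
characteristic $48$ and signature $-32$. It therefore has $b^+=7+b_1$, contrary to
the theorem of Bauer and Li.
\end{proof}

\section{Rational K\"ahler classes on K3 surfaces}\label{secK3}

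\subsection{Lagrangian surgery}

A transverse double point of an immersed Lagrangian surface can be replaced by a
Lagrangian handle \cite{P}. This preserves the mod 2 class and lowers the Euler
characteristic by 2. The following consequence is standard (compare \cite{G,DHL}),
and holds in any connected symplectic 4-manifold.

\begin{lemma}\label{finger}
Let $L_0$ and $L_1$ be components, possibly equal, of an embedded Lagrangian
surface $L$. Then $L_0\cup L_1$ can be replaced by a connected non-orientable
embedded Lagrangian surface, disjoint from the other components, with the same
mod 2 class and with Euler characteristic $\chi(L_0\cup L_1)-4$.
\end{lemma}

\begin{proof}
Join a point of $L_0$ to a different point of $L_1$ by an arc which otherwise
misses $L$ and is not tangent to $L$ at its ends. By the relative Moser theorem, a
neighbourhood of the arc has Darboux coordinates
\[
|q_1|,\ |q_2|,\ |p_2|<\varepsilon,\qquad-\varepsilon<p_1<1+\varepsilon,
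\]
in which $L$ is the union of $\{p=0\}$ and $\{p=(1,0)\}$.

Replace the first sheet by the graph of $d(f(q_1)g(q_2))$, where $f,g\geq0$ are
compactly supported. We take $g$ with a single critical point in $\{g>0\}$, a
non-degenerate maximum $g(0)=1$. We take $f$ very small, with
$-\varepsilon<f'<1+\varepsilon$ and with $f'-1$ having exactly two zeros, both
simple. This creates two transverse double points of opposite signs. Perform
surgery at both.

Suppose that the resulting surface $L'$ is orientable. Its orientation induces one
on the immersed surface, with the same integral class. The normal bundle of a
Lagrangian is its cotangent bundle, and the two double points cancel. So the square
of this class equals both $-\chi(L_0\cup L_1)$ and $-\chi(L')$, which is absurd.
\end{proof}

Applied to a product torus in a Darboux ball, the lemma gives
\begin{equation}\label{zero}
\eta(X,\omega,0)\leq6.
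\end{equation}

\subsection{Lagrangian spheres}

In the rest of this section $\Lambda$ is the K3 lattice. By results of Nikulin, any
even lattice of signature $(1,r)$ with $r\leq9$ embeds primitively in $\Lambda$ and
is the Picard lattice of a projective K3 surface \cite{M}.

\begin{proposition}\label{spheres}
Let $H\in\Lambda$ be primitive, $H^2=2d>0$. The formula of Theorem \ref{mainK3}
holds for $\eta(H,\beta)$ in the following cases:
\begin{itemize}
\item[(i)] $\beta\neq0,\bar H$ and $\beta\cdot H$ is even;
\item[(ii)] $\beta=\bar H$ and $d\not\equiv0\pmod4$.
\end{itemize}
\end{proposition}

\begin{proof}
We first check that $\beta$ is the reduction of a sum of $r\leq3$ pairwise
orthogonal roots $\delta_j\in H^\perp$. By Lemma \ref{orbits}, one example of each
type suffices. For (i), take $H=e_1+df_1$, and either the root $e_2-f_2$ or the two
roots $e_2-f_2$, $e_3-f_3$. For (ii), take $r\equiv d\pmod 4$. Adjoin
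$\frac12(H+\sum\delta_j)$ to the lattice
$\langle2d\rangle\oplus\langle-2\rangle^r$, and embed the resulting even lattice
primitively in $\Lambda$.

Now choose a very general real vector $y$ orthogonal to $H$ and the $\delta_j$,
with $y^2=2d$. The K3 surface with period $[\Omega]=H+iy$ has Picard lattice
$\bigoplus\Z\delta_j$, because $\langle-2\rangle^r$ has no proper even overlattice
for $r\leq3$. Up to sign, the $\delta_j$ are the classes of disjoint smooth
rational curves. These are Lagrangian for $\operatorname{Re}\Omega$, which has
class $H$ and is K\"ahler for a rotated complex structure.

Lemma \ref{finger} turns one sphere into $N_4$ and two spheres into $N_2$. Applied
twice, it turns three spheres into $N_4$.
\end{proof}

\subsection{A Klein bottle in the link of an $A_3$ singularity}

The $A_3$ singularity is the quotient of $\C^2$ by the group $\Z/4$ generated by
$(z_1,z_2)\mapsto(iz_1,-iz_2)$. Consider the 2-torus
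\[
T_\varepsilon=\{e^{i\theta}x\mid x\in\R^2,\ |x|=\varepsilon\}.
\]
It lies in a round sphere and is a union of Hopf circles. Hence it is Lagrangian
for every K\"ahler form whose potential is a function of $|z|$. The group acts
freely on it, and the generator acts by
$e^{i\theta}(x_1,x_2)\mapsto e^{i(\theta+\pi/2)}(x_1,-x_2)$, reversing the
orientation. So $K_\varepsilon=T_\varepsilon/(\Z/4)$ is a Klein bottle.

\begin{proposition}\label{A3}
Let $H\in\Lambda$ be primitive, $H^2=2d>0$. The formula of Theorem \ref{mainK3}
holds for $\eta(H,\beta)$ in the following cases:
\begin{itemize}
\item[(i)] $\beta\cdot H$ is odd;
\item[(ii)] $\beta=\bar H$ and $d\equiv0\pmod4$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $h=1$ in case (i) and $h=2$ in case (ii).

\medskip
{\bf Step 1: the Picard lattice.} Let $\delta_1,\delta_2,\delta_3$ be a chain of
roots, with $\delta_1\cdot\delta_2=\delta_2\cdot\delta_3=1$ and
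$\delta_1\cdot\delta_3=0$, and let $\delta_4$ be a root orthogonal to them. Let $S$
be the lattice generated by these roots and a vector $H$ with
\[
H^2=2d,\qquad H\cdot\delta_1=h,\qquad
H\cdot\delta_2=H\cdot\delta_3=H\cdot\delta_4=0.
\]
If $h=2$, we also adjoin $\frac12(H+\delta_1+\delta_3)$, which has square $d/2$.
The lattice $S$ is even of signature $(1,4)$, the vector $H$ is primitive in it,
and the $\delta_j$ span a primitive sublattice.

On the real span of the $\delta_j$ we use the positive definite product
$\langle u,v\rangle=-u\cdot v$. Let $w_j$ be the basis dual to $\delta_j$ for this
product. Then
\[
w_1=\tfrac14(3\delta_1+2\delta_2+\delta_3),\qquad
w_2=\tfrac12(\delta_1+2\delta_2+\delta_3),\qquad w_4=\tfrac12\delta_4,
\]
and $|w_1|^2=\frac34$, $|w_2|^2=1$, $\langle w_1,w_2\rangle=\frac12$. The vector
$H_0=H+hw_1$ is orthogonal to all $\delta_j$, and has square $n=2d+\frac34h^2$. Put
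\[
D_0=H_0-\tfrac32hw_2,\qquad\text{so that}\qquad D_0^2=2d-\tfrac32h^2>0.
\]

\medskip
{\bf Step 2: an estimate for roots.} Let $R=mH_0-u\in S$ be a root with $m>0$ and
$u$ in the span of the $\delta_j$. We claim that $R\cdot H>0$ and $R\cdot D_0>0$.

We have $m\in\frac1h\Z$ and $|u|^2=m^2n+2$. For $w$ in the span of the $\delta_j$,
the product $R\cdot(H_0-w)$ equals $mn-\langle u,w\rangle$. By the Cauchy--Schwarz
inequality it is positive as soon as
\[
m^2n\,(n-|w|^2)>2|w|^2.
\]
For $H$ this reads $2dm^2n>\frac32h^2$, which always holds. For $D_0$ it reads
$m^2n(2d-\frac32h^2)>\frac92h^2$, which holds unless
\[
(h,d,m)=(1,1,1)\quad\text{or}\quad(h,d,m)=(2,4,\tfrac12).
\]
In these two cases $mn=\frac{11}4h$ and $|u|^2=\frac{19}4$. Moreover, $u-w_1$ is a
combination of the $\delta_j$ with integer coefficient at $\delta_2$. So
$\langle u,w_2\rangle$ lies in $\frac12+\Z$ and is less than $\frac52$. It is
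therefore at most $\frac32$, and $R\cdot D_0\geq\frac{11}4h-\frac94h>0$.

\medskip
{\bf Step 3: two nef classes.} Let $X_0$ be a K3 surface with Picard lattice $S$.
Changing the identification by a sign and by reflections in roots, we may assume
that $H_0-\varepsilon\sum w_j$ is ample for small $\varepsilon>0$. Then the
$\delta_j$ are the classes of smooth rational curves $C_j$, and every other
$(-2)$-curve has $m>0$.

Choose rational numbers $t>\frac32h$ and $s>0$, close to $\frac32h$ and $0$, and
put $D=H_0-tw_2-sw_4$. The hyperplanes orthogonal to roots are locally finite in
the positive cone, so Step 2 remains true with $D$ in place of $D_0$. Thus $H$ and
$D$ are nef and big. The curves orthogonal to $H$ are $C_2,C_3,C_4$, and those
orthogonal to $D$ are $C_1,C_3$. Also,
\[
H-D=tw_2-hw_1+sw_4
\]
is the class of a $\Q$-divisor $Z=\sum c_jC_j$ with all $c_j>0$. The inequality
$c_1>0$ is exactly $t>\frac32h$.

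By Saint-Donat's theorem \cite{SD}, the third power of a nef and big line bundle on
a K3 surface is base point free. The associated map contracts the $(-2)$-curves of
degree zero and embeds the resulting normal surface. Pulling back Fubini--Study
forms, we get semipositive forms $\omega_H$ and $\omega_D$ in the classes $H$ and
$D$, each K\"ahler away from the curves orthogonal to its class. We take
$\omega_H=\frac13\Phi_0^*\omega_{FS}$, where $\Phi_0$ is given by $|3H|$.

\medskip
{\bf Step 4: gluing potentials.} We now insert a radial potential, as in the
construction of symplectic balls from Seshadri constants \cite{MP}. Normalize
$dd^c$ so that $dd^c\log|f|^2$ is the divisor of $f$, and let $\rmax$ denote the
regularized maximum \cite[I.5.18]{D}. Write
\[
\omega_D+[Z]=\omega_H+dd^cu.
\]
The function $u$ is smooth away from the $C_j$ and has logarithmic poles along
them.

Identify a small neighbourhood $V$ of $C_1\cup C_2\cup C_3$, disjoint from $C_4$,
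with the minimal resolution of a ball in $\C^2/(\Z/4)$. Put
$\rho=4\log(|z_1|^2+|z_2|^2)$ and $W=C_1+2C_2+C_3$. The functions $z_1^4$ and
$z_2^4$ vanish along the chain to orders $(3,2,1)$ and $(1,2,3)$, and they generate
the ideal of $W$. So, up to a bounded function, $\rho$ is locally $\log|f|^2$ for
an equation $f$ of $W$.

The class $D+\frac t2W$ has degree zero on $C_1,C_2,C_3$. Since the singularity is
rational, a multiple of it is a trivial line bundle on $V$. Hence on $V$ we have
\[
\omega_D+\tfrac t2[W]=dd^cv,\qquad v=\tfrac t2\rho+O(1).
\]
Choose $0<c<\frac t2$ such that $Z-(\frac t2-c)W$ still has positive coefficients,
and put
\[
v'=\rmax(v,\ c\rho+|z|^2-A)
\]
for a large constant $A$. Then $v'=v$ near $\partial V$, and $v'=c\rho+|z|^2-A$
near the chain. So $u'=u+v'-v$, extended by $u$ outside $V$, is smooth away from
the $C_j$, and $\omega_H+dd^cu'$ is K\"ahler there. By the choice of $c$, the
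function $u'$ tends to $-\infty$ along every $C_j$.

Fix a Klein bottle $K_\varepsilon$ inside the region where $v'$ is radial. Put
$\phi=\rmax(u',-A')$, with $A'$ so large that $\phi=u'$ near $K_\varepsilon$. The
function $\phi$ is smooth on $X_0$ and constant near the $C_j$. The form
$\omega_0=\omega_H+dd^c\phi$ is K\"ahler away from $C_2\cup C_3\cup C_4$, and
$K_\varepsilon$ is Lagrangian for it.

\medskip
{\bf Step 5: smoothing.} By the local Torelli theorem there is a deformation
$X_\tau$ over a disc in which $H$ remains of type $(1,1)$, while no root in the
span of $\delta_2,\delta_3,\delta_4$ is of type $(1,1)$ for $\tau\neq0$. We
trivialize this family smoothly. Since $H^1(X_0,3H)=0$, the sections of $3H$
extend, and give morphisms $\Phi_\tau$ deforming $\Phi_0$.

By local finiteness, for small $\tau$ a root orthogonal to $H$ and to the period of
$X_\tau$ is also orthogonal to the period of $X_0$. By Step 2, it then lies in the
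span of $\delta_2,\delta_3,\delta_4$. Thus for small $\tau\neq0$ there is no such
root, and $\Phi_\tau$ is an embedding. The form
\[
\omega_\tau=\tfrac13\Phi_\tau^*\omega_{FS}+dd^c_\tau\phi
\]
has class $H$. It is K\"ahler near the $C_j$ because $\phi$ is constant there, and
elsewhere because it is close to $\omega_0$.

Lemma \ref{persist} gives an $\omega_\tau$-Lagrangian Klein bottle $K\subset V$,
disjoint from the surfaces $C_j$. Its class is a combination of
$\delta_1,\delta_2,\delta_3$ orthogonal mod 2 to all three, so it is $0$ or
$\delta_1+\delta_3$. Theorem \ref{klein} shows that $[K]=\delta_1+\delta_3$.

The node $\Phi_0(C_4)$ is smoothed in $\Phi_\tau(X_\tau)$. Its vanishing cycle is a
sphere of class $\pm\delta_4$ which is Lagrangian for the Fubini--Study form (see
\cite{Se}). For small $\tau$ it lies in the neighbourhood of $C_4$ where $\phi$ is
constant, so it is $\omega_\tau$-Lagrangian and disjoint from $K$. Lemma
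\ref{finger} now gives a Lagrangian $N_4$ in the class
$\delta_1+\delta_3+\delta_4$.

If $h=1$, these two classes have odd product with $H$, and their Pontryagin squares
are $0$ and $2$. If $h=2$, then $[K]=\bar H$. Lemma \ref{orbits} and Proposition
\ref{torelli} finish the proof.
\end{proof}

\section{Rational K\"ahler classes on tori}\label{secT}

\subsection{Graphs of area-reversing immersions}

Let $(E,\omega_E)$ and $(F,\omega_F)$ be symplectic 2-tori. By the K\"unneth
formula, a class in $H_2(E\times F,\Z/2)$ can be written as $e[E]+M+f[F]$, where
$e,f\in\Z/2$ and $M$ is a linear map $H_1(E,\Z/2)\to H_1(F,\Z/2)$. Its Pontryagin
square is $2(ef+\det M)$.

The M\"obius band in the next lemma is the local model used in tropical
constructions of Lagrangians \cite{Mi,E}.

\begin{lemma}\label{graph}
Let $\Sigma$ be a compact connected orientable surface of genus one with $n\geq1$
boundary circles. Let $w:\Sigma\to F$ be an immersion which maps each boundary
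circle as a double cover onto an embedded circle. Suppose that
$\int_\Sigma|w^*\omega_F|=\int_E\omega_E$. Then $E\times F$ contains an embedded
Lagrangian $N_{n+2}$. Its class is
\[
[E]+M+\big(\tfrac n2+\det M\big)[F],
\]
where the rank of $M$ is that of $w_*:H_1(\Sigma,\Z/2)\to H_1(F,\Z/2)$.
\end{lemma}

\begin{proof}
Give $\Sigma$ the area form $-w^*\omega_F$. Near the image of a boundary circle,
choose coordinates $(\theta,s)\in\R/2\pi\Z\times\R$ on $F$ such that
$\omega_F=-ds\wedge d\theta$, the circle is $\{s=0\}$, and a collar of $\Sigma$
maps to $\{s\geq0\}$. The collar has coordinates $(\vartheta,s)$ with
$w=(2\vartheta,s)$, and its area form is $2\,ds\wedge d\vartheta$. The map
$z=2\sqrt s\,e^{i\vartheta}$ identifies its interior symplectically with a
punctured disc. By Moser's theorem, these maps extend from thin collars to a
symplectomorphism $z:\operatorname{int}\Sigma\to E\setminus\{p_1,\dots,p_n\}$.

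The image of $(z,w)$ is an embedded Lagrangian. Near $\{p_j\}\times F$ its closure
is parametrized by
\[
(r,\vartheta)\longmapsto\big(re^{i\vartheta};\ 2\vartheta,\ r^2/4\big),
\qquad|r|<\varepsilon.
\]
This is an immersion which identifies only $(r,\vartheta)$ with
$(-r,\vartheta+\pi)$, so its image is an embedded M\"obius band. The closure is
therefore a smooth non-orientable Lagrangian surface $L$ with
$\chi(L)=\chi(\Sigma)=-n$.

The surface $L$ meets a general fibre $\{z\}\times F$ once. Intersecting it with
products of loops in $E\setminus\{p_j\}$ and in $F$ shows that $M$ is induced by
$w\circ z^{-1}$. The coefficient of $[F]$ is then determined by \eqref{audin}.
\end{proof}

\begin{remark}\label{branch}
We may allow $w$ to have simple interior branch points. At each of them we remove a
small disc which double covers a disc in $F$. So a branch point counts as one more
boundary circle.
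\end{remark}

\subsection{Four immersions}

Let $F=\R^2/\Z^2$. We use three surfaces of genus zero mapped to $F$.
\begin{itemize}
\item $Q_1$ is an embedded disc.
\item $Q_2$ is the cylinder $\R/\Z\times[0,\ell]$, with $\ell>1$.
\item $Q_3$ is obtained from the triangle with vertices $(0,0)$, $(1,0)$, $(0,1)$.
We identify the three vertices, so that each side becomes a closed geodesic, and
attach a flat cylinder to the outer side of each of these geodesics.
\end{itemize}
The surface $Q_3$ is a pair of pants. Its total angle at the vertex is
$\pi+3\pi=4\pi$, so $Q_3\to F$ has exactly one branch point, which is simple. Its
area can be any number greater than $\frac12$. For each $j$, the $j$ boundary
circles of $Q_j$ are individually embedded in $F$.

\begin{proposition}\label{ratT}
Let $H\in\Lambda=U^3$ be primitive, $H^2=2d>0$. The formula of Theorem \ref{mainT}
holds for $\eta(H,\beta)$ unless $d\leq2$ and $\beta=\bar H$.
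\end{proposition}

\begin{proof}
By Lemma \ref{orbits} and \eqref{zero}, it suffices to give one example for each
type of non-zero class. We use translation invariant forms. A primitive isotropic
class orthogonal to $H$ is then represented by a linear Lagrangian 2-torus. Note
also that a product of symplectic 2-tori of areas $1$ and $d$ has a primitive
integral class of square $2d$.

\medskip
{\bf Case 1: $\beta\cdot H$ is even and $\beta\neq\bar H$.} Take $H=e_1+df_1$. The
classes $e_2$ and $f_2$ are represented by Lagrangian 2-tori meeting at one point.
Lemma \ref{finger}, applied to the first, gives $N_6$ with $P=0$. Surgery at the
common point followed by Lemma \ref{finger} gives $N_8$ with $P=2$.

\medskip
{\bf Case 2: $\beta\cdot H$ is odd.} Consider the double cover of $Q_1$ branched at
three points. Consider also the double cover of $Q_3$ which is non-trivial on all
three boundary circles and is branched at one general point; here we take the
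cylinders of $Q_3$ thin. Both covers have genus one. After applying Remark
\ref{branch}, we get immersions $w:\Sigma\to F$ with $n=1+3=4$ and $n=3+3=6$
respectively. In the first case $M=0$. In the second $M$ is invertible, because the
branched double cover and $Q_3\to F$ are both surjective on first homology.

In both cases $w$ misses one open subset of $F$ and covers another at least twice.
As the area form $\omega_F$ varies, the ratio
$\int_\Sigma|w^*\omega_F|\big/\int_F\omega_F$ therefore takes every value in
$(0,2)$. Choose $\omega_F$ of total area $d$, with ratio $1/d$, and let $E$ have
area $1$. Lemma \ref{graph} gives $N_6$ in the class $[E]$ and $N_8$ in the class
$[E]+M$. Both classes have odd product with $H$, and their Pontryagin squares are
$0$ and $2$.

\medskip
{\bf Case 3: $\beta=\bar H$, with $d=3$ or $d\geq5$.} Give $F$ its standard area
form, and let $E$ have area $d$. Then $H=[E]+d[F]$. Take $Q=Q_2$ if $d$ is even and
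$Q=Q_3$ if $d$ is odd. In either case we can arrange that $Q$ has area less than
$d/4$.

Some short segment in $F$ has two disjoint lifts to the interior of $Q$, away from
the branch point. Cut along these lifts and reglue crosswise. This raises the genus
to one and adds two simple branch points. Now compose the resulting map with
multiplication by $2$ on $F$. Each boundary circle becomes a double cover of a
simple closed geodesic, the induced map on $H_1(\,\cdot\,,\Z/2)$ becomes zero, and
the area is multiplied by $4$. Apply Remark \ref{branch}, and then lengthen one of
the cylindrical ends until the area is exactly $d$.

For even $d$ we have $n=2+2=4$, and Lemma \ref{graph} gives $N_6$ in the class
$[E]=\bar H$. For odd $d$ we have $n=3+3=6$, and it gives $N_8$ in the class
$[E]+[F]=\bar H$.

\medskip
{\bf Case 4: $\beta=\bar H$, with $d=4$.} For $H=e_1+4f_1$, the class
$e_1-4f_1+2e_2+2f_2$ is primitive, isotropic, orthogonal to $H$ and congruent to
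$H$ mod 2. Apply Lemma \ref{finger} to the corresponding Lagrangian 2-torus.
\end{proof}

\begin{remark}\label{exc}
Let $d\leq2$, $H=e_1+df_1$ and $B=e_1-df_1+e_2+df_2$. The classes $B,e_2,f_2$ are
represented by linear Lagrangian 2-tori, which we put in general position. For
$d=2$, the first two meet in two points, and $B+e_2\equiv H\pmod 2$. For $d=1$, the
three have three double points in all, and $B+e_2+f_2\equiv H\pmod2$. Surgery and
Lemma \ref{finger} give $N_{10}$ and $N_{12}$ respectively. With Section
\ref{obstr}, this shows that $\eta(H,\bar H)\in\{6,10\}$ for $d=2$ and
$\eta(H,\bar H)\in\{8,12\}$ for $d=1$.
\end{remark}

\section{Ratner's theorem and irrational K\"ahler classes}\label{secR}

\subsection{Dense orbits in the positive cone}

\begin{theorem}[Ratner \cite{R}]\label{ratner}
Let $\Gamma'$ be a lattice in a connected Lie group $G$, and let $G_1\subset G$ be
a subgroup generated by unipotent one-parameter subgroups. Then the closure of
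$\Gamma'G_1$ in $G$ is $\Gamma'G_2$, where $G_2\supset G_1$ is a closed connected
subgroup and $\Gamma'\cap G_2$ is a lattice in $G_2$.
\end{theorem}

The next proposition is essentially due to Entov and Verbitsky \cite{EV1}. Its
proof is the argument given in \cite{V} for positive 2-planes. We include it
because we need subgroups of finite index.

\begin{proposition}\label{dense}
Let $\Gamma_1\subset\Gamma$ have finite index, and let $a\in\Pos$ be a vector which
is not proportional to a rational one. Then $\Gamma_1a$ is dense in the quadric
$\{x\in\Lambda_\R\mid x^2=a^2\}$.
\end{proposition}

\begin{proof}
Let $G$ be the identity component of $O(\Lambda_\R)$. It acts transitively on the
quadric, and $\Gamma'=\Gamma_1\cap G$ is a lattice in $G$ by the theorem of Borel
and Harish-Chandra. The connected stabilizer $G_1$ of $a$ is $SO^+(2,19)$ or
$SO^+(2,3)$. It is simple and non-compact, hence generated by unipotent
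one-parameter subgroups. The $G_1$-module
$\operatorname{Lie}G/\operatorname{Lie}G_1\cong a^\perp$ is irreducible. So the
group $G_2$ of Theorem \ref{ratner} is either $G_1$ or $G$.

Suppose that $G_2=G_1$. By the Borel density theorem, the subspace fixed by the
lattice $\Gamma'\cap G_1$ is the subspace fixed by $G_1$, which is $\R a$. But the
fixed subspace of a set of integer matrices is rational, a contradiction. Hence
$\Gamma'G_1$ is dense in $G$, and $\Gamma'a$ is dense in $Ga$.
\end{proof}

\subsection{Proof of the main theorems}\label{end}

Let $k(\beta)$ be the value asserted in Theorem \ref{mainK3} or Theorem
\ref{mainT}. Section \ref{obstr} gives $\eta(a,\beta)\geq k(\beta)$ for all
$a\in\Pos$.

Suppose that $a$ is rational. For K3 surfaces, equality follows from \eqref{zero}
and Propositions \ref{spheres} and \ref{A3}. For non-exceptional pairs on tori, it
is Proposition \ref{ratT}.

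Suppose that $a$ is irrational, and consider the set
\[
\mathcal U_\beta=\{x\in\Pos\mid\eta(x,\beta)\leq k(\beta)\}.
\]
It is non-empty by the rational case, and open by Proposition \ref{open}. By
Proposition \ref{torelli}, it is invariant under positive scaling and under the
stabilizer of $\beta$ in $\Gamma$. This stabilizer has finite index, so by
Proposition \ref{dense} the orbit of $a$ under it meets $\mathcal U_\beta$.
Therefore $a\in\mathcal U_\beta$, and $\eta(a,\beta)=k(\beta)$.
\hfill$\blacksquare$

\end{document}
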